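\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Strong competition with arbitrary initial supports]{Spreading and front profiles for the Lotka-Volterra diffusion system with strong competition and arbitrary initial supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Mathematics Subject Classification.} 35K57, 35B40, 35C07, 92D25.}
\thanks{{\em Key words and phrases: Lotka-Volterra diffusion system, strong competition, spreading sets, geometric optics, traveling waves.}}

\begin{abstract}
We describe, up to an error $o(t)$, the territories of two strongly competing species that spread in $\R^N$ from initial supports of arbitrary shape. The territories are given by variational formulas, and the error is uniform with respect to the supports. In particular, for asymptotically conical supports the spreading sets always exist when the slower species is the stronger one, and exist generically when the faster species is the stronger one. We also prove that an advancing interface between the species has bounded width, and that its profile converges in measure to the planar bistable wave. The formulas show that Huygens' principle fails for this system.
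\end{abstract}

\maketitle

\section{Introduction}

We study the large-time behavior of the Lotka-Volterra competition-diffusion system
\begin{equation}\label{LV}
\begin{cases}
\partial_tu_1=d_1\Delta u_1+r_1u_1(1-u_1-a_1u_2),& t>0,\ x\in\R^N,\\
\partial_tu_2=d_2\Delta u_2+r_2u_2(1-u_2-a_2u_1),& t>0,\ x\in\R^N,
\end{cases}
\end{equation}
with measurable initial data $0\le u_i(0,\cdot)\le1$. Here $N\ge1$, $u_i$ is the density of species $i$, and the positive constants $d_i,r_i,a_i$ are its diffusion rate, growth rate and competition coefficient. We write $u=(u_1,u_2)$, $e_1=(1,0)$ and $e_2=(0,1)$. We use the maximum norm for values of $u$, and always let $\{i,j\}=\{1,2\}$.

When species $j$ is absent, $u_i$ solves the Fisher-KPP equation and spreads at the speed
\[
c_i=2\sqrt{d_ir_i}.
\]
Starting from a set $K_i$, it occupies at time $t$ the $c_it$-neighborhood of $K_i$, up to an error $o(t)$. This form of Huygens' principle is due to Aronson and Weinberger \cite{AW} for bounded sets; see Hamel and Rossi \cite{HR} for unbounded ones. In heterogeneous media it is replaced by the geometric optics of Freidlin \cite{Fr} and of Evans and Souganidis \cite{ES}.

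For two species, most of the known results are one-dimensional. In the strong-weak competition case, Girardin and Lam \cite{GL} determined the speeds of both species. They found that the slower front can be accelerated by individuals that travel far ahead of it. In the weak competition case, Liu, Liu and Lam \cite{LLL} obtained the corresponding result by geometric optics.

In the strong competition case, Carr\`ere \cite{Ca} identified the spreading speeds on the line. Peng, Wu and Zhou \cite{PWZ} proved convergence to traveling fronts, with sharp estimates of their positions, for a localized invader that meets either a resident or a second localized invader. Bao and Guo \cite{BG} found the spreading speeds in $\R^N$ when the two supports are compact or complementary. For more general supports, Guo \cite{Guo} obtained the spreading sets under geometric assumptions of star-shapedness. In essence, these require that each species can reach its territory along a straight ray which the other species does not obstruct. Whether the resulting speeds can be wrong without such assumptions is left open in \cite[Section 1.4]{Guo}.

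The aim of the present paper is to determine the spreading and the profile with no assumption on the shape or the relative position of the supports. The difficulty is that each species creates an expanding obstacle for the other. The faster species may go around this obstacle, push through it with a bistable front, or cross it at exponentially small density and reappear on the other side. We show that the problem nevertheless decouples: the faster species can be computed first, as if the slower one were spreading alone. The main step is an upper estimate that combines large deviations with the bistable front. It needs no regularity of the interfaces, and no information about the junctions where the two territories meet the empty region.

We now list our assumptions. The first one is
\begin{itemize}
\item[{\bf(H1)}] $a_1>1$ and $a_2>1$.
\end{itemize}
By Gardner \cite{Ga} and Kan-on \cite{Ka}, there is then a unique speed $\sigma_i$ for which \eqref{LV} has a planar front $W_i(x\cdot\nu-\sigma_it)$, $|\nu|=1$, with monotone components and with $W_i(-\infty)=e_i$, $W_i(+\infty)=e_j$. The profile is unique up to translation, the derivatives of its components do not vanish, and
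\[
\sigma_1=-\sigma_2,\qquad \sigma_i<c_i .
\]
We normalize the $i$th component of $W_i(0)$ to be $1/2$. Species $i$ is called the stronger one if $\sigma_i>0$. The next assumption only fixes the labels:
\begin{itemize}
\item[{\bf(H2)}] $c_1\le c_2$, and $\sigma_2\ge0$ if $c_1=c_2$.
\end{itemize}
Concerning the initial data, we assume that there are nonempty closed sets $K_1,K_2$ and a number $\ell\ge1$ such that
\begin{itemize}
\item[{\bf(A1)}] $u_i(0,\cdot)=0$ outside $K_i$, and $\int_{B_\ell(x)}u_i(0,y)\,dy\ge1/\ell$ for all $x\in K_i$;
\item[{\bf(A2)}] if $\sigma_i>0$, then for each $x\in K_i$ we have $|u-e_i|\le\theta_1$ at some point of $[1,\ell]\times B_\ell(x)$.
\end{itemize}
Here $\theta_1>0$ is the constant of Lemma~\ref{point}. Condition {\bf(A2)} says that the stronger species establishes itself. For bounded $K_i$ it is the hypothesis of successful invasion made in \cite{PWZ}. It holds if every point of $K_i$ is within bounded distance of a ball, of a fixed large radius, on which $u(0,\cdot)=e_i$. We refer to the two pairs of assumptions as {\bf(H)} and {\bf(A)}.

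Next we define the arrival times. For a continuous function $G:\R^N\to\R$, thought of as the arrival time of the competitor, put
\[
L_i^G(t,x,q)=\frac{|q|^2}{4d_i}-r_i+r_ia_i\mathbf 1_{\{t>G(x)\}}.
\]
A path $\gamma\in H^1([s_0,s_1];\R^N)$, $s_0<s_1$, is a \emph{flight} of species $i$ if
\begin{equation}\label{flight}
\int_s^{s_1}L_i^G(t,\gamma(t),\dot\gamma(t))\,dt\le0\quad\text{for all }s\in[s_0,s_1].
\end{equation}
It is a \emph{march} if $\sigma_i>0$ and $|\dot\gamma|\le\sigma_i$. Along a flight the density may become exponentially small, but it recovers by the end. A march follows a bistable front. An \emph{admissible path} is a finite, possibly empty, concatenation of flights and marches that starts in $K_i$ at time $0$. Let $\cT_i[G](x)\in[0,\infty]$ be the infimum of the durations of the admissible paths that end at $x$. For $h\in\R$ we set
\begin{equation}\label{times}
S=\frac{\dist(\cdot,K_1)}{c_1},\qquad T_2^h=\cT_2[S+h],\qquad T_2=T_2^0,\qquad T_0=\min\{S,T_2\}.
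\end{equation}
If $\sigma_1>0$, we also set
\begin{equation}\label{T1}
T_1(x)=\min_{y\in A}\Big\{S(y)+\frac{|x-y|}{\sigma_1}\Big\},\qquad A=\{T_0=S\}.
\end{equation}

Our first result treats the case in which the slower species is the stronger one. The point $x$ is colonized at time $T_0(x)$, and it passes to species $1$ at time $T_1(x)$.

\begin{thm}\label{thm1}
Assume {\bf(H)}, {\bf(A)} and $\sigma_1>0$. For each $\delta>0$ there is $t_\delta$, depending only on $\delta,\ell,N$ and the coefficients, such that for $t\ge t_\delta$, $x\in\R^N$ and $h=\delta t$,
\begin{alignat*}{2}
|u(t,x)|&\le\delta&\quad&\text{if }T_0(x)\ge t+h,\\
|u(t,x)-e_2|&\le\delta&&\text{if }T_0(x)\le t-h\text{ and }T_1(x)\ge t+h,\\
|u(t,x)-e_1|&\le\delta&&\text{if }T_1(x)\le t-h.
\end{alignat*}
\end{thm}

The second result covers all remaining parameters, including equal Fisher-KPP speeds and standing bistable fronts.

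\begin{thm}\label{thm2}
Assume {\bf(H)}, {\bf(A)} and $\sigma_2\ge0$. With $t_\delta$ and $h=\delta t$ as in Theorem~\ref{thm1},
\begin{alignat*}{2}
|u(t,x)|&\le\delta&\quad&\text{if }S(x)\ge t+h\text{ and }T_2^h(x)\ge t+h,\\
|u(t,x)-e_1|&\le\delta&&\text{if }S(x)\le t-h\text{ and }T_2^h(x)\ge t+h,\\
|u(t,x)-e_2|&\le\delta&&\text{if }T_2^{-h}(x)\le t-h.
\end{alignat*}
When $\sigma_2=0$, the last line is asserted for $S(x)\ge h$.
\end{thm}

To pass to a limit, we consider the following scenario.
\begin{itemize}
\item[{\bf(S)}] Along a sequence $\e\to0$, the solutions $u^{(\e)}$ satisfy {\bf(A)} with sets $K_i^\e$ and a common $\ell$, and $\dist(\cdot,\e K_i^\e)\to\dist(\cdot,K_i)$ locally uniformly for some nonempty closed sets $K_i$.
\end{itemize}
We then put $u^\e(t,x)=u^{(\e)}(t/\e,x/\e)$ and compute the arrival times from the limit sets $K_i$. The pair $(K_1,K_2)$ is called \emph{regular} if $\sigma_2\le0$, or if $T_2^h\to T_2$ pointwise as $h\to0$.

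\begin{thm}\label{thm3}
Assume {\bf(H)}.
\begin{itemize}
\item[(i)] Suppose that {\bf(S)} holds with a regular pair. The following limits are uniform near each point of the indicated sets. First, $u^\e\to0$ in $\{0<t<T_0\}$. If $\sigma_i>0$, then
\[
u^\e\to e_j\ \text{ in }\{T_0<t<T_i\},\qquad u^\e\to e_i\ \text{ in }\{t>T_i\}.
\]
If $\sigma_1=\sigma_2=0$, then for $t>T_0(x)$ the limit is $e_2$ where $T_2(x)<S(x)$, and $e_1$ where $T_2(x)>S(x)$.
\item[(ii)] Let $(K_1^s,K_2^s)$ be a family of pairs, indexed by an interval, with $K_1^{s'}\subset\inte K_1^s$ and $K_2^s\subset\inte K_2^{s'}$ for $s'<s$. Then the pair is regular for all but countably many $s$. If $c_1<c_2$, the same is true for families of cones with vertex $0$ that satisfy these inclusions away from $0$.
\end{itemize}
\end{thm}

Scenario {\bf(S)} includes a single solution whose supports are asymptotic to cones. For such a solution, Theorem~\ref{thm3} gives the limit of $u(t,tx)$ as $t\to\infty$. The spreading set of the stronger species $i$ is $\{T_i<1\}$, and that of the weaker species is $\{T_0<1<T_i\}$.

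Our last theorem describes the interface between the species on the original scale.

\begin{thm}\label{thm4}
Assume {\bf(H)}, {\bf(S)} with a regular pair, and $\sigma_i>0$. Let $D$ be a bounded open set with $\overline D\subset\{T_0<T_i\}$. There is $\beta>0$ such that, for small $\e$ and $x\in D$, the equation $u_i^\e(t,x)=1/2$ has exactly one root $t=\tau^\e(x)\ge T_i(x)-\beta$. Moreover:
\begin{itemize}
\item[(i)] For each $\theta>0$ there is $C$ such that, for small $\e$ and all $x\in D$,
\begin{alignat*}{2}
|u^\e(t,x)-e_j|&\le\theta&\quad&\text{if }T_i(x)-\beta\le t\le\tau^\e(x)-C\e,\\
|u^\e(t,x)-e_i|&\le\theta&&\text{if }t\ge\tau^\e(x)+C\e.
\end{alignat*}
\item[(ii)] The vector $\nu=\sigma_i\nabla T_i$ has length one a.e. in $D$, and for each $R>0$,
\[
\sup_{|s|+|y|\le R}\big|u^\e(\tau^\e(x)+\e s,x+\e y)-W_i(\nu(x)\cdot y-\sigma_is)\big|\to0
\]
in measure with respect to $x\in D$.
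\end{itemize}
\end{thm}

The following proposition illustrates the formulas.

\begin{prop}\label{examples}
Assume {\bf(H1)} and $c_1<c_2$.
\begin{itemize}
\item[(i)] We have $\lim_{h\downarrow0}T_2^h(x)\ge\dist(x,K_2)/c_2$. Equality holds if and only if $\dist(\cdot,K_2)/c_2\le S$ along some shortest segment from $K_2$ to $x$.
\item[(ii)] Let $N=2$, $K_1=\overline B_1$ and $K_2=\{(1,0)\}$. For a point with polar coordinates $\varrho>1$ and $|\vartheta|\le\pi$, put
\[
\vartheta_*(\varrho)=\sqrt{c_2^2/c_1^2-1}\,\big(\varrho^{1/2}-\varrho^{-1/2}\big).
\]
Then $T_2<S$ where $|\vartheta|<\vartheta_*(\varrho)$. If $\sigma_2\le0$ and $a_2$ exceeds a constant depending only on $c_2/c_1$, then $T_2=\infty$ where $|\vartheta|>\vartheta_*(\varrho)$.
\end{itemize}
\end{prop}

We add a few comments on these results.

\begin{remark}
Part (i) provides the counterexample asked for in \cite{Guo}. Let the limit sets $K_2$ and $K_1$ be the planar rays of angles $0$ and $\alpha$. Take $0<\alpha<\vartheta<\pi/2$ with $\sin\vartheta/c_2<\sin(\vartheta-\alpha)/c_1$. In the direction $\vartheta$, species $2$ alone would be faster than species $1$ alone. But its shortest segment crosses $K_1$. Hence it spreads strictly more slowly than it would alone, whichever species is the stronger.

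Part (ii) describes the sector colonized by a fast mutant that appears at the edge of a circular colony. Huygens' principle predicts the logarithmic spiral $|\vartheta|=\sqrt{c_2^2/c_1^2-1}\,\ln\varrho$; this is the equal-time construction used for microbial colonies in \cite{Ko}. For \eqref{LV} the sector is strictly wider.
\end{remark}

\begin{remark}
The exceptions in Theorem~\ref{thm3}(ii) do occur. Let $N=2$, $\sigma_2>0$, $K_2=\{0\}$, and let $K_1$ be the complement of an open sector of half-angle $\alpha<\pi/2$, where $\sin\alpha=c_1/c_2$. Then $S\le|x|/c_2$, with equality on the axis. For $h<0$ no admissible path contains a flight, so $T_2^h=|x|/\sigma_2$. On the axis, however, $T_2=|x|/c_2$. Thus the territories depend discontinuously on the supports.

On the other hand, if $c_1<c_2$ and each $K_i$ is $\{0\}$, $\R^N$, or a half-line issuing from $0$ with $N=1$, then Theorem~\ref{thm3}(ii) applies to the constant family, and the pair is regular. In this way we recover the speeds in \cite{Ca,PWZ}. We do not obtain front positions with the precision reached in \cite{PWZ} for localized data on the line.
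\end{remark}

The paper is arranged as follows. Section~\ref{pre} collects facts on bistable fronts, arrival times and rescaled solutions. Theorems~\ref{thm1}--\ref{thm3} are proved in Section~\ref{terr}, Theorem~\ref{thm4} in Section~\ref{prof}, and Proposition~\ref{examples} in the Appendix.

\section{Preliminaries}\label{pre}

The first subsection deals with propagation between the two stable states. The second contains elementary properties of the arrival times. The third gives exponential estimates for the rescaled solutions.

\subsection{Comparison principle and bistable fronts}

All solutions take values in $[0,1]^2$. We write $p\succeq_iq$ if $p_i\ge q_i$ and $p_j\le q_j$. System \eqref{LV} preserves this order. A bounded supersolution may be compared with a solution even if it leaves $[0,1]^2$, because the off-diagonal coefficients in the system for their difference can be expressed through the solution alone.

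We use three standard facts. Translates of solutions are locally compact in $C^2$ away from the initial time. Solutions converge locally uniformly in $t>0$ if their data converge a.e. By the strong maximum principle and uniqueness, two ordered solutions coincide if one of them has positive components and they agree in one component at some point after the initial time.

Put $e_i^\theta=(1-\theta)e_i+\theta e_j$, so that $|u-e_i|\le\theta$ means $u\succeq_ie_i^\theta$. Fix $\theta_0\in(0,1/2)$ such that, for $i=1,2$, the spatially constant solution starting from $e_i^{\theta_0}$ tends to $e_i$. By comparison,
\begin{equation}\label{liou}
\text{an entire solution with }|u-e_i|\le\theta_0\text{ is equal to }e_i.
\end{equation}

We perturb the front in the manner of \cite{FM}, with the weights used in \cite{BG}. Let $U,V$ be the $i$th and $j$th components of $W_i$. Choose smooth $\phi,\psi\ge1$ with $(\phi,\psi)=(2a_i,1)$ for $\xi\le-1$ and $(\phi,\psi)=(1,2a_j)$ for $\xi\ge1$. Let $W_i^\theta$ have $i$th component $\overline U=U+\theta\phi$ and $j$th component $\underline V=V-\theta\psi$, and put
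\begin{align*}
N_1&=d_i\overline U''+c\overline U'+r_i\overline U(1-\overline U-a_i\underline V),\\
N_2&=d_j\underline V''+c\underline V'+r_j\underline V(1-\underline V-a_j\overline U).
\end{align*}

\begin{lemma}\label{barrier}
There are $\kappa,M,C>0$ such that, for $|c-\sigma_i|\le1$ and small $\theta>0$,
\[
N_1\le(c-\sigma_i)U'+\theta b,\qquad N_2\ge(c-\sigma_i)V'-\theta b,
\]
where $b=C$ for $|\xi|\le M$ and $b=-\kappa$ for $|\xi|>M$. In particular, if $c>\sigma_i$ and $\theta$ is small enough, then $W_i^\theta(x\cdot\nu-ct)$ is a supersolution for $\succeq_i$.
\end{lemma}

\begin{proof}
The equations of the front give $N_1=(c-\sigma_i)U'+\theta B_1$ and $N_2=(c-\sigma_i)V'-\theta B_2$, where
\begin{align*}
B_1&=d_i\phi''+c\phi'+r_i\phi(1-\overline U-a_i\underline V)+r_iU(a_i\psi-\phi),\\
B_2&=d_j\psi''+c\psi'+r_j\psi(1-\underline V-a_j\overline U)+r_jV(a_j\phi-\psi).
\end{align*}
Up to $O(\theta)$, the pair $(B_1,B_2)$ tends to $(-r_ia_i,\,r_j(1-a_j))$ at $-\infty$ and to $(r_i(1-a_i),\,-r_ja_j)$ at $+\infty$. These four numbers are negative. The last assertion follows from $U'<0<V'$.
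\end{proof}

The next lemma passes from planes to balls, as in \cite{We}. The speed $\sigma_i$ may have any sign.

\begin{lemma}\label{ball}
Let $c<\sigma_i$. For each small $\theta>0$ there are $t_1,R_0>0$ with the following property. If $|u(t,\cdot)-e_i|\le\theta$ on $B_R(x)$ and $R\ge R_0$, then $|u(t+t_1,\cdot)-e_i|\le\theta$ on $B_{R+ct_1}(x)$.
\end{lemma}

\begin{proof}
Let $v$ be the solution with data $e_i^\theta$ for $x_1<0$ and $e_j$ for $x_1>0$. Take $c'\in(c,\sigma_i)$ close to $\sigma_i$. Since $-c'>\sigma_j$, the function $W_j^{\theta'}(-x_1+c't+\xi_0)$ is a supersolution for $\succeq_j$ if $\theta'$ is small. It dominates $v$ at $t=0$ if $\theta\le\theta'$ and $-\xi_0$ is large. Hence $|v-e_i|\le\theta_0$ for $x_1\le c't-C$. By \eqref{liou} and compactness, there is $t_1$ with $|v(t_1,x)-e_i|\le\theta/2$ for $x_1\le ct_1$.

Now compare $u$ with the solution whose data are $e_i^\theta$ in $B_R(x)$ and $e_j$ outside. Seen from points of $B_{R+ct_1}(x)$, the balls $B_R(x)$ converge along subsequences, as $R\to\infty$, to $\R^N$ or to a half-space $\{y\cdot\nu<b_0\}$ with $b_0\ge-ct_1$. The lemma follows by continuous dependence.
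\end{proof}

\begin{lemma}\label{point}
Let $\sigma_i>0$. There is $\theta_1\in(0,\theta_0)$ with the following property. For each $c\in(0,\sigma_i)$ and $\theta>0$ there is $C$ such that, if $t\ge1$ and $|u(t,x)-e_i|\le\theta_1$, then
\[
|u(s,y)-e_i|\le\theta\quad\text{for }s\ge t+C+|y-x|/c .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{ball} with the speed $\sigma_i/2$ and a fixed small $\theta'\le\theta_0$. A solution that takes the value $e_i$ after its initial time is constant. So by compactness there is $\theta_1$ for which the hypothesis implies $|u(t,\cdot)-e_i|\le\theta'$ on $B_{R_0}(x)$. By iteration, this bound holds on any prescribed ball about $x$ at a time $t+t'$, where $t'$ depends only on the radius. We compare with the spatially constant solution and use continuous dependence. This shows that for all $\theta,R>0$ there is $C'$ such that $|u-e_i|\le\theta$ on $[t+C',t+C'+R]\times B_R(x)$. Finally, we iterate Lemma~\ref{ball} with the speed $c$, starting from each time in this interval.
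\end{proof}

\subsection{Properties of the arrival times}

A flight remains a flight if $G$ is increased or if the path is performed earlier. Terminal parts and concatenations of flights are flights. Since $a_i>1$, every flight ends in $\{t\le G\}$. With $\kappa_0=c_i^2-(\sigma_i^+)^2>0$, an admissible path of duration $t$ satisfies
\begin{equation}\label{energy}
\int_0^t\big(|\dot\gamma|^2+\kappa_0\mathbf 1_{\{s>G(\gamma(s))\}}\big)\,ds\le c_i^2t.
\end{equation}
In particular, its length is at most $c_it$.

We shall often use the following \emph{completion}. Let $G$ be Lipschitz, let $h>0$, and let a path admissible for $G$ end at $(s,y)$. Suppose that $\sigma_i>0$ or $s\le G(y)$; one of these always holds if $s>0$. Then the path can be extended, admissibly for $G+h$, to any point $x$ close enough to $y$, in time $O(|x-y|)$. Indeed, we add a march or a straight flight at speed $c_i$.

Continuing a path along a ray at speed $c_2$, we also see that if $z$ lies on a shortest segment from $K_1$ to $y$, then
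\begin{equation}\label{ray}
T_2^h(z)<S(z)+h\ \Longrightarrow\ T_2^h(y)\le S(y)+h-(c_1^{-1}-c_2^{-1})|y-z|.
\end{equation}

\begin{lemma}\label{modulus}
The function $T_0^h=\min\{S,T_2^h-h\}$ is nonincreasing in $h$ and $c_1^{-1}$-Lipschitz in $x$. If $\sigma_2\le0$, then $T_0^h\to T_0$ locally uniformly as $h\to0$.
\end{lemma}

\begin{proof}
Monotonicity is clear. Let an admissible path reach $x$ at time $t$, and continue it straight to $y$ at speed $c_1$. If the continuation stays in $\{t\le S+h\}$, it is a flight. Otherwise $S(y)+h\le t+|x-y|/c_1$. This gives the Lipschitz bound.

Let $\sigma_2\le0$, let $h>0$ be small, and consider a flight for $S+h$ from $K_2$ to $x$. Its duration $t$ is at most $S(x)+h$. If $t>\sqrt h$, we run its part over $[0,\sqrt h]$ uniformly faster, so that this part takes the time $\sqrt h-2h$ and the remainder occurs $2h$ earlier. If $t\le\sqrt h$, we leave it unchanged. By \eqref{energy}, the integrals \eqref{flight} of $L_2^{S-h}$ along the new path are at most $C\sqrt h$. Now we rest at $x$ for the time $C\sqrt h/r_2$. Either this produces a flight for $S-h$, or $S(x)-h<t+C\sqrt h/r_2$. Hence $T_0^{-h}\le T_0^h+O(\sqrt h)$ locally uniformly.
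\end{proof}

\begin{lemma}\label{stab}
Let $\dist(\cdot,K_{i,n})\to\dist(\cdot,K_i)$ locally uniformly, and mark the corresponding objects by $n$.
\begin{itemize}
\item[(i)] If $h'<h$, and $\sigma_2>0$ or $S(x)+h'\ge0$, then
\[
\limsup T_{2,n}^h(x)\le T_2^{h'}(x),\qquad T_2^h(x)\le\liminf T_{2,n}^{h'}(x).
\]
\item[(ii)] If $\sigma_1>0$, then $T_{0,n}\to T_0$ and $T_{1,n}\to T_1$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), translate an almost optimal path by $o(1)$ so that it starts in the other set, and complete it. For (ii), part (i) and Lemma~\ref{modulus} give $T_{0,n}\to T_0$ outside $K_1$. On $K_1$ this is trivial, and the functions are equi-Lipschitz. Hence limits of points of $A_n$ lie in $A$.

Conversely, points of $K_1$ are limits of points of $K_{1,n}\subset A_n$. Let $y\in A\setminus K_1$, and let $z_n$ lie on a shortest segment from $K_{1,n}$ to $y$, at a fixed small distance from $y$. We have $c_1<c_2$ and $T_{0,n}(y)-S_n(y)\to0$, so \eqref{ray} shows that $z_n\in A_n$ for large $n$. Thus $A_n\to A$, and \eqref{T1} gives $T_{1,n}\to T_1$.
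\end{proof}

\subsection{Estimates for the rescaled solutions}

Assume {\bf(S)}, and put $\rho_i=r_i(1-a_i)<0$. Sets such as $\{t<S\}$ are understood as subsets of $(0,\infty)\times\R^N$. We introduce three open sets. The set $\Omega_i$ consists of the points near which $u^\e\to e_i$ uniformly. The set $Z_i$ consists of the points near which $u_i^\e\to0$ uniformly. The set $P$ consists of the points near which $u_1^\e+u_2^\e$ is bounded away from zero, uniformly for small $\e$. An entire solution of the Fisher-KPP equation with positive infimum is equal to $1$. Hence
\begin{equation}\label{PZ}
P\cap Z_j\subset\Omega_i .
\end{equation}

\begin{lemma}\label{cone}
Let $R\ge0$ and $\{t\}\times\overline B_R(x)\subset\Omega_i$. Then $(s,y)\in\Omega_i$ whenever $s>t$ and $|y-x|\le R+\sigma_i(s-t)$. If $\sigma_i>0$, then $\{0\}\times K_i\subset\overline{\Omega_i}$.
\end{lemma}

\begin{proof}
For some $\delta>0$, we have $u^\e\to e_i$ uniformly on $[t-\delta,t+\delta]\times B_{R+2\delta}(x)$. Choose $c<\sigma_i$ with $(\sigma_i-c)(s-t)<\delta$. In the original variables, iterate Lemma~\ref{ball} from each starting time in $[t/\e,t/\e+t_1]$. We obtain $|u^\e-e_i|\le\theta$ for small $\e$, in a neighborhood of $(s,y)$ that does not depend on $\theta$. The second assertion follows from {\bf(A2)} and Lemma~\ref{point}.
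\end{proof}

On $[0,\infty)\times\R^N$ define the lower semicontinuous function
\[
w_i(t,x)=\liminf_{\e\to0,\ (t',x')\to(t,x)}\big(-\e\ln u_i^\e(t',x')\big)\in[0,\infty].
\]
Points with $t>0$ and $w_i>0$ belong to $Z_i$.

\begin{lemma}\label{upper}
We have $w_i(0,\cdot)=\infty$ outside $K_i$. For $0<\tau\le t$, put
\[
H=\min_y\Big\{w_i(t-\tau,y)+\frac{|x-y|^2}{4d_i\tau}\Big\}.
\]
\begin{itemize}
\item[(i)] We have $w_i(t,x)\ge H-r_i\tau$.
\item[(ii)] If $[t-\tau,t]\times\overline B_\delta(x)\subset\Omega_j$, then
\[
w_i(t,x)\ge\min\Big\{H-\rho_i\tau,\ \frac{\delta^2}{4Nd_i\tau}-r_i\tau\Big\}.
\]
In particular, $w_i>0$ in $\Omega_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The growth rate $r_i(1-u_i-a_iu_j)$ is at most $r_i$, so that
\[
u_i^\e(t,\cdot)\le e^{r_i\tau/\e}\,e^{\e d_i\tau\Delta}u_i^\e(t-\tau,\cdot).
\]
We bound the Gaussian integral on a large ball by the supremum of its integrand, and use $u_i^\e\le1$ outside. This gives the first assertion and (i).

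For (ii) we use the Feynman-Kac formula. The diffusion with generator $\e d_i\Delta$ moves a distance $\delta$ within time $\tau$ with probability at most $2N\exp(-\delta^2/(4Nd_i\e\tau))$. Along all other trajectories the growth rate is $\rho_i+o(1)$. The same estimates apply at points tending to $(t,x)$, since $\Omega_j$ is open.
\end{proof}

We turn to lower estimates. Part (ii) below is a persistence argument in the spirit of \cite{DGM}, and \eqref{harnack} is a same-time Harnack inequality as in \cite{BHR}.

\begin{lemma}\label{lower}
Let $(s^\e,y^\e)\to(s,y)$ and $(t^\e,x^\e)\to(t,x)$, where $s^\e\ge\e$ and $s<t$. Put $q=(x-y)/(t-s)$, and suppose that $\limsup(-\e\ln u_i^\e(s^\e,y^\e))\le z$.
\begin{itemize}
\item[(i)] Let $\mu=r_i$ if the closed segment from $(s,y)$ to $(t,x)$ lies in $Z_j$, and let $\mu=\rho_i$ otherwise. Then
\[
\limsup\big(-\e\ln u_i^\e(t^\e,x^\e)\big)\le\Big[z+\Big(\frac{|q|^2}{4d_i}-\mu\Big)(t-s)\Big]^+ .
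\]
\item[(ii)] If $z=0$ and $|q|<c_1$, then $(t,x)\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the original variables. Let $\gamma$ be the segment joining the two given points, and let $q^\e\to q$ be its velocity. Fix $\eta>0$. Choose $R$ so that the principal Dirichlet eigenpair $(\lambda,\varphi)$ of $-\Delta$ in $B_R$ satisfies $d_k\lambda\le\eta$ for $k=1,2$.

The growth rates are bounded, so $u_k(t',\cdot)$ is comparable to $e^{d_k\Delta}u_k(t'-1,\cdot)$. Since $u_k\le1$, H\"older's inequality gives
\begin{equation}\label{harnack}
u_k(t',x')^{1+\eta}\le Cu_k(t',x'')\qquad\text{for }t'\ge1,\ |x'-x''|\le R .
\end{equation}
Suppose that the growth rate of $u_k$ is at least $\mu-\eta$ in the tube $|x'-\gamma(t')|\le R$, $t_1\le t'\le t_2$. Put $\zeta=x'-\gamma(t')$ and $\alpha=\mu-2\eta-|q^\e|^2/(4d_k)$. Then $e^{\alpha t'-q^\e\cdot\zeta/(2d_k)}\varphi(\zeta)$ is a subsolution of the linear equation for $u_k$ in the tube. With \eqref{harnack}, this yields
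\begin{equation}\label{tube}
u_k(t_2,\gamma(t_2))\ge C^{-1}u_k(t_1,\gamma(t_1))^{1+\eta}e^{\alpha(t_2-t_1)}.
\end{equation}

For (i), let $t_2$ be the final time. Let $t_1$ be the last time at which $u_i\ge\delta$ on $\gamma$, or the initial time if there is none. If $\delta$ is small, then \eqref{harnack} shows that $u_i$ is small in the tube after $t_1$. So \eqref{tube} holds with $k=i$ for small $\e$. Letting $\e\to0$ and then $\eta\to0$, we obtain (i).

For (ii), define $t_1$ in the same way with $u_1+u_2$ in place of $u_i$. Let $k$ be the index of the larger component at $(t_1,\gamma(t_1))$. Then \eqref{tube} holds with $\mu=r_k$. Since $|q|<c_1\le c_k$, we have $\alpha\ge\eta$ for small $\eta$. If $u_1+u_2<\delta$ all along $\gamma$, the right-hand side of \eqref{tube} tends to infinity, which is impossible. Otherwise it is at least $C^{-1}(\delta/2)^{1+\eta}$. The sequence $(t^\e,x^\e)$ was arbitrary, so $(t,x)\in P$.
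\end{proof}

We call $(s,y)$ a \emph{source} of species $i$ if the hypothesis of Lemma~\ref{lower} holds with $z=0$ for some sequence $(s^\e,y^\e)$. Points of $\overline{\Omega_i}$ are sources. By {\bf(A1)}, so are the points of $\{0\}\times K_i$, with $s^\e=\e$. Lemmas~\ref{upper} and \ref{lower} therefore give
\begin{equation}\label{basic}
\{t<\dist(\cdot,K_i)/c_i\}\subset Z_i,\qquad\{t>S\}\subset P.
\end{equation}
This is the reason for the decoupling. Before time $S(x)$, species $1$ is absent from $x$. After that time, it is present wherever species $2$ is absent.

\section{Proof of Theorems \ref{thm1}--\ref{thm3}: the territories}\label{terr}

In the first two subsections we assume {\bf(S)}, but not regularity.

\subsection{The lower estimate}

\begin{lemma}\label{spread}
Let $h>0$. Then $\{t>T_2^{-h}\}\subset P$. If $\sigma_2>0$, this set is contained in $\Omega_2$. If $\sigma_2=0$, its part where $S(x)>0$ is contained in $\Omega_2$.
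\end{lemma}

\begin{proof}
Consider a flight for $S-h$ from a source of species $2$ to $(s_1,x)$. Replace it by an inscribed polygon with small time step $\tau$. By Jensen's inequality, the kinetic term does not increase on any step. If the flight visits $\{t\le S-h\}$ during a step other than the first, then the corresponding segment lies in $\{t<S\}\subset Z_1$. Hence the increment in Lemma~\ref{lower}(i) on each step is at most the integral of $L_2^{S-h}$ over that step, with an additional error $r_2a_2\tau$ on the first step. Iterating and using \eqref{flight}, we obtain
\[
\limsup\big(-\e\ln u_2^\e(s_1,x)\big)\le r_2a_2\tau.
\]
As $\tau$ is arbitrary, $(s_1,x)$ is a source. Moreover, $s_1\le S(x)-h$. By Lemma~\ref{lower}(ii) and \eqref{PZ}, $(t,x)$ belongs to $P$ for all $t>s_1$, and to $\Omega_2$ for $s_1<t<S(x)$. The last two statements also hold with $s_1=0$ if $x\in K_2$.

This proves the lemma for $\sigma_2<0$, and together with Lemma~\ref{cone} for $\sigma_2=0$. If $\sigma_2>0$, Lemma~\ref{cone} shows that admissible paths start in $\overline{\Omega_2}$ and that marches preserve this set. Hence all admissible paths end in $\overline{\Omega_2}$, and Lemma~\ref{cone} gives the conclusion.
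\end{proof}

\subsection{The upper estimate}

\begin{prop}\label{confine}
Let $G$ be Lipschitz with $\{t>G\}\subset P$. Then $\{t<\cT_i[G+h]\}\subset Z_i$ for $i=1,2$ and every $h>0$.
\end{prop}

\begin{proof}
We drop the index $i$ from $d,r,c,\rho,\sigma,w,K$ and $\cT$. Fix a point with $0<t_*<\cT[G+h](x_*)$, so that $x_*\notin K$. We shall prove that $w(t_*,x_*)>0$.

\medskip\noindent{\bf Step 1: a slightly faster problem.}
For small $\eta>0$, define \emph{fast flights} for a function $G'$ by replacing $L_i^{G'}$ in \eqref{flight} with $L_i^{G'}-\eta\mathbf 1_{\{t\le G'\}}$. Define \emph{fast marches} by $|\dot\gamma|\le\sigma':=\sigma^++\eta$; these are allowed for every sign of $\sigma$. Let $T_\eta$ be the resulting arrival time for $G+3\eta$. We claim that $T_\eta(x_*)>t_*+\eta$ if $\eta$ is small.

Otherwise, take a fast path to $x_*$ of duration at most $t_*+2\eta$. Slow its flights down by the factor $1+\eta/r$ during the times they spend in $\{t\le G+3\eta\}$. Multiply the velocities of its marches by $\sigma/\sigma'$ if $\sigma>0$, and delete the marches if $\sigma\le0$. Then join the pieces again. Each point is displaced by $O(\eta)$ and delayed by at most $O(\eta)$, so the slowed parts lie in $\{t\le G+h/2\}$. Per unit of old time, their action is
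\[
\frac{|\dot\gamma|^2}{4d(1+\eta/r)}-(r+\eta)\le\frac{|\dot\gamma|^2}{4d}-(r+\eta).
\]
On the other parts the action does not increase. The new path is therefore admissible for $G+h/2$. It ends within $O(\eta)$ of $x_*\notin K$, so it is not empty. Completing it, we get $\cT[G+h](x_*)\le t_*+O(\eta)$, which is false for small $\eta$.

\medskip\noindent{\bf Step 2: a barrier.}
Fix such an $\eta<1$. Let $\Lambda=\max\{\sigma',2\sqrt{d(r+\eta)}\}$ and
\[
\Theta(x)=\min\{T_\eta(x),\ t_*+1-|x-x_*|/\Lambda\}-\eta .
\]
Then $\Theta$ is $1/\sigma'$-Lipschitz, $\Theta<0$ on $K$, and $\Theta(x_*)>t_*$. The set $Q=\{0\le t\le\Theta(x)\}$ is compact. From now on we write $L=L_i^{G+\eta}$ and $L'=L-\eta\mathbf 1_{\{t\le G+\eta\}}$, and fast flights refer to $L'$. We claim that
\begin{equation}\label{noentry}
\text{no fast flight leads from }\{t\ge\Theta\}\text{ to }\{t<\Theta\}.
\end{equation}
Indeed, $\{t>\Theta+\eta\}$ is invariant under fast flights for $G+3\eta$. For $\{t>T_\eta\}$ this holds because a flight may be performed earlier. For the second term in the minimum it holds because the mean speed of a fast flight is at most $\Lambda$. A fast flight for $G+\eta$, delayed by $\eta'\in(\eta,2\eta)$, is a fast flight for $G+3\eta$. Letting $\eta'\downarrow\eta$ gives \eqref{noentry}.

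It follows that
\begin{equation}\label{cost}
\int L'\ge0\ \text{ along each path that starts on }\{t=\Theta\}\text{ and then stays in }\{t<\Theta\}.
\end{equation}
Otherwise, stopping the path when the running integral is smallest would give a fast flight that violates \eqref{noentry}.

Suppose now, for a contradiction, that $w$ vanishes somewhere in $Q$. Let $(t_0,x_0)\in Q$ be a zero with the least possible $t_0$. Then $t_0>0$, since $\Theta<0$ on $K$.

\medskip\noindent{\bf Step 3: tracing the solution backward.}
Let $0<t<\min\{t_0,\Theta(x)\}$ and $w(t,x)<\infty$. We claim that for each small $\tau>0$ there is a path as in \eqref{cost} that ends at $(t,x)$ and satisfies
\begin{equation}\label{trace}
\int L\le w(t,x)+r\tau .
\end{equation}
The set $Q'=Q\cap\{s\le t,\ w\le w(t,x)+rt\}$ is compact and does not meet $\{s=0\}$. Its compact subset $Q''=Q'\cap\{s\ge G+\eta/2\}$ lies in $P\cap Z_i\subset\Omega_j$. Hence, if $\tau$ is small, Lemma~\ref{upper} provides for each $(s,y)\in Q'$ a point $y'$ such that
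\[
w(s,y)\ge w(s-\tau,y')+\frac{|y-y'|^2}{4d\tau}-\mu\tau,
\]
where $\mu=\rho$ on $Q''$ and $\mu=r$ on $Q'\setminus Q''$. In particular, $|y-y'|=O(\sqrt\tau)$. If $(s,y)\notin Q''$, the segment from $(s-\tau,y')$ to $(s,y)$ thus lies below the graph of $G+\eta$. In both cases, the integral of $L$ over this segment is at most $w(s,y)-w(s-\tau,y')$.

Starting from $(t,x)$, we repeat this step until the polygon first meets the graph of $\Theta$. Until then its vertices stay in $Q'$, so the meeting occurs at a positive time. Since $L\ge-r$, discarding the unused part of the last segment costs at most $r\tau$. This proves \eqref{trace}.

\medskip\noindent{\bf Step 4: the contradiction.} We distinguish two cases.

{\bf Case 1:} $(t_0,x_0)\in P$. For small $\tau>0$, the closed ball of radius $(\sigma^++\eta/2)\tau$ about $x_0$, taken at time $t_0-\tau$, lies in $P\cap Q$. Hence it lies in $P\cap Z_i\subset\Omega_j$. Since $\sigma_j=-\sigma$, Lemma~\ref{cone} gives $(t_0,x_0)\in\Omega_j$. Then $w(t_0,x_0)>0$ by Lemma~\ref{upper}(ii), a contradiction.

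{\bf Case 2:} $(t_0,x_0)\notin P$. Then $t_0\le G(x_0)$. Choose $\tau_0\in(0,t_0)$ such that $[t_0-\tau_0,t_0]\times\overline B_{c\tau_0}(x_0)\subset\{t\le G+\eta\}$. By Lemma~\ref{upper}(i), there is $y$ with
\[
w(t_0-\tau_0,y)+\frac{|x_0-y|^2}{4d\tau_0}-r\tau_0\le0 .
\]
In particular, $|x_0-y|\le c\tau_0$. If $t_0'<t_0$ is close to $t_0$, the segment $\Sigma$ from $(t_0-\tau_0,y)$ to $(t_0',x_0)$ therefore satisfies
\[
\int_\Sigma L'<-w(t_0-\tau_0,y)\le0 .
\]
As $L'$ is constant on $\Sigma$, each terminal part of $\Sigma$ is a fast flight that ends in $\{t<\Theta\}$. By \eqref{noentry}, all of $\Sigma$ lies in $\{t<\Theta\}$. We precede $\Sigma$ by the path of Step 3 ending at $(t_0-\tau_0,y)$. For small $\tau$ the combined path has $\int L'<0$, contrary to \eqref{cost}.

Thus $w>0$ on $Q$, and in particular at $(t_*,x_*)$.
\end{proof}

By \eqref{basic} we may take $G=S$, which gives
\begin{equation}\label{Z2}
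\{t<T_2^h\}\subset Z_2\qquad\text{for all }h>0.
\end{equation}

\subsection{The proof of Theorem~\ref{thm3}}

\begin{proof}[Proof of part {\rm(i)}]
If $\sigma_2>0$, the result follows from regularity, Lemma~\ref{spread}, \eqref{Z2}, \eqref{basic} and \eqref{PZ}. Let $\sigma_2\le0$. With Lemma~\ref{modulus}, the same estimates give
\[
\{t<T_0\}\subset Z_1\cap Z_2,\qquad\{t>T_0\}\subset P.
\]

Suppose first that $\sigma_1>0$. Let $y\in A\setminus K_1$, and let $z\ne y$ lie on a shortest segment from $K_1$ to $y$. Since $T_0^h(y)\to S(y)$, \eqref{ray} gives $T_2^h(z)\ge S(z)+h$ for small $h>0$. Thus $(t,z)\in P\cap Z_2\subset\Omega_1$ for $S(z)<t<S(z)+h$. Letting $z\to y$, we find that $(S(y),y)\in\overline{\Omega_1}$. For $y\in K_1$ this is part of Lemma~\ref{cone}. That lemma now yields $\{t>T_1\}\subset\Omega_1$.

Next consider a path of species $1$ that is admissible for $T_0+h$. Let $(s,y)$ be the end of its last flight, or its starting point if it has no flight. Then $S(y)\le s\le T_0(y)+h$, and the remainder consists of marches. By compactness, $\liminf_{h\downarrow0}\cT_1[T_0+h]\ge T_1$. Proposition~\ref{confine} with $G=T_0$ gives $\{t<T_1\}\subset Z_1$. Hence $\{T_0<t<T_1\}\subset\Omega_2$.

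Suppose finally that $\sigma_2=0$. If $T_2(x)<S(x)$, then $T_2^{-h}(x)\to T_2(x)$ by Lemma~\ref{modulus}, and Lemma~\ref{spread} applies. If $T_2(x)>S(x)$, then $T_2^h(x)=\infty$ for small $h>0$. Indeed, otherwise there would be flights for $S+h$ from $K_2$ to $x$, of duration at most $S(x)+h$. By \eqref{energy} and Fatou's lemma, a weak $H^1$ limit of these would give $T_2(x)\le S(x)$. Now \eqref{Z2} and \eqref{PZ} finish the proof.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We may assume $\sigma_2>0$. For the pair with index $s$, let $S^s$ be the function $S$, and let $\underline T^s\le\overline T^s$ be the limits of $T_2^h$ as $h\downarrow0$ and $h\uparrow0$. These functions are $1/\sigma_2$-Lipschitz. It suffices to prove that
\begin{equation}\label{order}
\overline T^{s'}\le\underline T^s\qquad\text{for }s'<s.
\end{equation}
Indeed, for each $x$ the intervals $(\underline T^s(x),\overline T^s(x))$ are then disjoint, so only countably many are nonempty. We let $x$ run through a countable dense set.

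Take paths from $p_n\in K_2^s$ to $x$, admissible for $S^s+h_n$ with $h_n\downarrow0$, whose durations tend to $\underline T^s(x)$. We may assume that $p_n\to p$. If $p\in\inte K_2^{s'}$, then by \eqref{energy} the $n$th path stays in $K_2^{s'}$ until time $2h_n$. Deleting this part leaves a path from $K_2^{s'}$ that is admissible for $S^s-h_n\le S^{s'}-h_n$. This gives \eqref{order} at $x$.

It remains to treat cones with $p=0$. Let $(t',y)$ be a limit of the ends of the last flights, or of the starting points if there are no flights. Then
\[
|y|/c_2\le t'\le S^s(y),\qquad\underline T^s(x)\ge t'+|x-y|/\sigma_2.
\]
So it is enough to show that $\overline T^{s'}(y)\le|y|/c_2$, and we may assume $y\ne0$. If $0$ is a point of $K_1^{s'}$ nearest to $y$, then $S^{s'}(y)=|y|/c_1$. Otherwise a nearest point is interior to $K_1^s$, and $S^{s'}(y)>S^s(y)$. In both cases $S^{s'}(y)>|y|/c_2$. By homogeneity, the segment from $0$ to $y$ at speed $c_2$ lies below the graph of $S^{s'}-h$, except during an initial time $O(h)$. Followed by a rest of duration $O(h)$, it is a flight. This proves \eqref{order}.
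\end{proof}

\subsection{The proof of Theorems~\ref{thm1} and \ref{thm2}}

\begin{proof}
Suppose that one of the assertions fails for a sequence of solutions, at points $(t_n,x_n)$ with $t_n\to\infty$. Translate so that $x_n=0$, and rescale with $\e=1/t_n$. The definitions of the arrival times commute with this scaling. So the assertion fails for $u^\e$ at the point $(1,0)$, with $h=\delta$. Along a subsequence the rescaled supports converge to closed sets $K_1,K_2$, which may be empty.

If both are nonempty, we are in scenario {\bf(S)}. For Theorem~\ref{thm1}, Lemma~\ref{stab}(ii) and Theorem~\ref{thm3}(i) give a contradiction. For Theorem~\ref{thm2}, Lemma~\ref{stab}(i) shows that $T_{2,n}^{\delta}(0)\ge1+\delta$ implies $T_2^{\delta/2}(0)>1$, and that $T_{2,n}^{-\delta}(0)\le1-\delta$ implies $T_2^{-\delta/2}(0)<1$. When $\sigma_2=0$, the second implication uses $S(0)\ge\delta$. The contradiction now follows from \eqref{Z2}, Lemma~\ref{spread}, \eqref{basic} and \eqref{PZ}.

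If $K_j$ is empty, then $Z_j$ is the whole half-space by Lemma~\ref{upper}, and the arrival times of species $j$ tend to infinity. Those of species $i$ at $0$ tend to $\dist(0,K_i)/c_i\in[0,\infty]$. By \eqref{basic} and the proof of Lemma~\ref{spread}, applied to a straight flight, $u^\e(t,0)$ tends to $0$ before this time and to $e_i$ after it. This is again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm4}: the profile}\label{prof}

In this section $\sigma=\sigma_i>0$, and $\succeq$ means $\succeq_i$. We first bound the width of the interface. We then show that its normal speed is asymptotically at least $\sigma$ at every point. Since by Theorem~\ref{thm3} its speed on the large scale is $\sigma$, near-equality must hold at most points, and this identifies the profile.

For scalar equations, related results are the width estimates of Zlato\v s \cite{Zl}, the detection of fronts among limits of translates by Guo, Hamel and Rossi \cite{GHR}, and the Lipschitz property of level sets proved by Wang \cite{Wa}.

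\subsection{The width of the interface}

\begin{lemma}\label{touch}
Let $u\not\equiv e_j$ be an entire solution such that, for every $c\in(0,\sigma)$,
\[
\sup_{|x|\le c|t|}|u(t,x)-e_j|\to0\quad\text{as }t\to-\infty.
\]
Then $\inf|u-e_i|=0$.
\end{lemma}

\begin{proof}
After a translation, $u(0,0)\ne e_j$. Take $\theta>0$ small and then $n$ large. On $[-n,0]\times\R^N$ put
\[
\Phi=W_i^\theta(\xi),\qquad\xi=\theta n-(\sigma-2\theta)t-\langle x\rangle,\qquad\langle x\rangle=\sqrt{1+|x|^2}.
\]
For $t\le-n+1$ we have $\Phi\succeq u$, strictly in both components. Indeed, where $|x|\le(\sigma-\theta/2)n$, $u$ is close to $e_j$. Elsewhere $\xi$ is very negative, so that $\Phi_i>1$ and $\Phi_j<0$. At $(0,0)$ the inequality fails, since $\Phi(0,0)=e_j+O(\theta)$. There is no contact for large $|x|$. Hence there is a first contact, at a time in $(-n+1,0]$.

The terms by which $\Delta\Phi$ differs from $(W_i^\theta)''$ are bounded by
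\[
C\big(|(W_i^\theta)'(\xi)|+|(W_i^\theta)''(\xi)|\big)/\langle x\rangle.
\]
They tend to zero uniformly as $n\to\infty$, because $\xi+\langle x\rangle\ge\theta n$. Enlarge $M$ in Lemma~\ref{barrier} so that $|U'|,|V'|\le\kappa/4$ for $|\xi|>M$. That lemma, with $c=\sigma-2\theta$, shows that $\Phi$ is a strict supersolution where $|\xi|>M$. So $|\xi|\le M$ at the contact point, and $M$ does not depend on $\theta$ or $n$.

Move the contact point to the origin. Let $n\to\infty$ and then $\theta\to0$ along subsequences. We obtain a limit $\tilde u$ of translates of $u$ such that $W_i(x\cdot\nu-\sigma t+\xi_0)\succeq\tilde u$ for $-1\le t\le0$, with equality in one component at the origin. By the strong maximum principle, $\tilde u$ is this front. The lemma follows.
\end{proof}

Choose a bounded open set $D'$ with $\overline D\subset D'$ and $\overline{D'}\subset\{T_0<T_i\}$. Choose $\beta>0$ with $T_0<T_i-2\beta$ on $\overline{D'}$. Let $\theta\in(0,\theta_0]$ and $x\in D'$. Denote by $\tau_-(x)$ the first time $t\ge T_i(x)-\beta$ at which $|u^\e(t,x)-e_j|\ge\theta$, and by $\tau_+(x)$ the first such time at which $|u^\e(t,x)-e_i|\le\theta_1$. By Theorem~\ref{thm3}, $\tau_\pm\to T_i$ uniformly in $D'$. By Lemma~\ref{point}, for each $c\in(0,\sigma)$,
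\begin{equation}\label{lip}
|\tau_+(x)-\tau_+(y)|\le C_c\e+|x-y|/c .
\end{equation}

\begin{lemma}\label{width}
We have $\tau_+-\tau_-=O(\e)$ locally uniformly in $D'$.
\end{lemma}

\begin{proof}
Put $g=\tau_+-\tau_-\ge0$. Suppose that $g(x^\e)/\e\to\infty$ along a subsequence, where $x^\e$ stays in a compact subset of $D'$. Let $\eta=(\sup_{D'}g)^{1/2}\to0$, and let $y^\e$ maximize $g(x)-\eta|x-x^\e|$ up to an error $\e$. Then $|y^\e-x^\e|\le\eta$, $g(y^\e)/\e\to\infty$, and
\[
g(x)\le g(y^\e)+\e+\eta|x-y^\e|.
\]
Together with \eqref{lip}, this gives
\[
\tau_-(x)\ge\tau_-(y^\e)-(C_c+1)\e-(c^{-1}+\eta)|x-y^\e| .
\]
Let $v$ be a limit of $u^\e(\tau_-(y^\e)+\e t,y^\e+\e x)$. Then $|v(0,0)-e_j|=\theta$, and $|v-e_j|\le\theta$ for $t<-C_c-1-|x|/c$, for every $c<\sigma$. By \eqref{liou} and compactness, $v$ satisfies the hypothesis of Lemma~\ref{touch}. Hence $|v-e_i|<\theta_1$ at some point. By \eqref{lip}, this implies $g(y^\e)=O(\e)$, a contradiction.
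\end{proof}

Let $\mathcal E$ be the class of entire solutions $v$ for which there is a function $\tau:\R^N\to\R$ with the following two properties. First, $|\tau(x)-\tau(y)|\le C_c+|x-y|/c$ for each $c\in(0,\sigma)$. Second, $v\to e_j$ as $t-\tau(x)\to-\infty$ and $v\to e_i$ as $t-\tau(x)\to+\infty$, uniformly. Both components of such a solution are positive. By Lemmas~\ref{point} and \ref{width},
\begin{equation}\label{inE}
\text{every limit of }u^\e(t^\e+\e t,x^\e+\e x)\text{ belongs to }\mathcal E,
\end{equation}
provided that $x^\e\in D$ and $t^\e=\tau_+(x^\e)+O(\e)$. One can take $\tau(x)=\limsup\,(\tau_+(x^\e+\e x)-t^\e)/\e$.

\subsection{A sharp gradient estimate}

We use the sliding method, as in \cite{BH}.

\begin{lemma}\label{slide}
Every $v\in\mathcal E$ satisfies $\partial_tv_i>0$ and $\partial_tv_i\ge\sigma|\nabla v_i|$. If $\partial_tv_i+\sigma\nu\cdot\nabla v_i$ vanishes at some point, where $|\nu|=1$, then $v$ is a translate of $W_i(x\cdot\nu-\sigma t)$.
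\end{lemma}

\begin{proof}
Fix $|\zeta|<c<\sigma$, and put $v^k(t,x)=v(t+k,x+k\zeta)$ for $k\ge0$. Note that
\begin{equation}\label{shift}
t+k-\tau(x+k\zeta)\ge t-\tau(x)+k(1-|\zeta|/c)-C_c .
\end{equation}
Let $Q_\pm=\{\pm(t-\tau(x))>M\}$ and $Q_0=\{|t-\tau(x)|\le M\}$, as subsets of $\R^{1+N}$. For large $M$, the solution $v$ is close to $e_j$ in $Q_-$, and all $v^k$ are close to $e_i$ in $Q_+$.

{\bf Claim:} if $v^k\succeq v$ in $Q_0$, then $v^k\succeq v$ everywhere.

The functions $p=v_i-v_i^k$ and $q=v_j^k-v_j$ satisfy
\begin{align*}
\partial_tp-d_i\Delta p&=r_i(1-v_i-v_i^k-a_iv_j)p+r_ia_iv_i^kq,\\
\partial_tq-d_j\Delta q&=r_j(1-v_j-v_j^k-a_jv_i)q+r_ja_jv_j^kp .
\end{align*}
In $Q_+$ the coefficients are close to their values at $e_i$. In $Q_-$ the coefficients of the first equation are close to their values at $e_j$ wherever $p>0$, and the same holds for the second equation wherever $q>0$. Hence each of the pairs $(p^+,q^+)\mathbf 1_{Q_\pm}$ is a bounded continuous subsolution, on $\R^{1+N}$, of a cooperative linear system with constant coefficients. For some $\kappa'>0$, this system has the supersolution $e^{-\kappa't}(2a_i,1)$ in the case of $Q_+$, and $e^{-\kappa't}(1,2a_j)$ in the case of $Q_-$. Comparing from a time that tends to $-\infty$, we get $p^+=q^+=0$. This proves the claim.

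Limits of translates of $v$ by points of $Q_0$ belong to $\mathcal E$. By the strong maximum principle, $1-v_i$ and $v_j$ therefore have positive infima on $Q_0$. By \eqref{shift} and the claim, $v^k\succeq v$ for large $k$. Let $k_*\ge0$ be the least number such that this holds for all $k\ge k_*$, and suppose that $k_*>0$.

If both $v_i^{k_*}-v_i$ and $v_j-v_j^{k_*}$ have positive infima on $Q_0$, then uniform continuity and the claim allow us to decrease $k_*$. Otherwise, the strong maximum principle produces a limit $\tilde v\in\mathcal E$ with $\tilde v^{k_*}=\tilde v$. Then $\tilde v=\lim_{m\to\infty}\tilde v^{mk_*}=e_i$ by \eqref{shift}, which is absurd. Hence $k_*=0$.

It follows that $z=\partial_tv+\zeta\cdot\nabla v\succeq0$ for all $|\zeta|\le\sigma$. The pair $(z_i,-z_j)$ solves a linear cooperative system with positive coupling coefficients. So either $z_i>0$ everywhere or $z\equiv0$. For $\zeta=0$ the second alternative is impossible. Suppose that it holds for $\zeta=\sigma\nu$. Then $(\zeta-\sigma\nu)\cdot\nabla v\succeq0$ for all $|\zeta|\le\sigma$, so the gradients of both components are parallel to $\nu$. Thus $v$ is a monotone function of $x\cdot\nu-\sigma t$ with limits $e_i$ and $e_j$. The uniqueness of the bistable front completes the proof.
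\end{proof}

\subsection{The proof of Theorem~\ref{thm4}}

\begin{proof}
By Lemmas~\ref{point} and \ref{width}, the equation $u_i^\e(t,x)=1/2$ has roots $t\ge T_i(x)-\beta$, and all of them lie within $O(\e)$ of $\tau_+(x)$. By \eqref{inE} and Lemma~\ref{slide}, we have $\partial_tu_i^\e>0$ at each root when $\e$ is small. So the root $\tau^\e(x)$ is unique and of class $C^1$. Assertion (i) follows from Lemmas~\ref{point} and \ref{width}.

Since $\nabla\tau^\e=-\nabla u_i^\e/\partial_tu_i^\e$, \eqref{inE} and Lemma~\ref{slide} also give
\begin{equation}\label{grad}
\limsup_{\e\to0}\ \sup_D|\nabla\tau^\e|\le1/\sigma .
\end{equation}
On the other hand, $|\nabla T_i|=1/\sigma$ a.e. in $D$. For $i=1$ this follows from \eqref{T1}, because $D\cap A=\emptyset$. For $i=2$ we have $T_2>S$ in $D$. By \eqref{energy}, for small $s>0$ no flight of an almost optimal path to $x\in D$ ends during the last $s$ units of time. So this part of the path consists of marches, and there is $y$ with $|y-x|\le\sigma s$ and $T_2(y)\le T_2(x)-s$. As $T_2$ is $1/\sigma$-Lipschitz, the identity follows.

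Since $\tau^\e\to T_i$ uniformly, $\nabla\tau^\e\to\nabla T_i$ weakly in $L^2(D)$. By \eqref{grad} the norms converge as well. Hence $\sigma\nabla\tau^\e\to\nu$ in measure.

Finally, let $x^\e\in D$ be any points at which $\sigma\nabla\tau^\e$ converges, along a subsequence, to a unit vector $\nu_0$. Every limit $v$ of $u^\e(\tau^\e(x^\e)+\e t,x^\e+\e x)$ satisfies $v_i=1/2$ and $\partial_tv_i+\sigma\nu_0\cdot\nabla v_i=0$ at the origin. By Lemma~\ref{slide}, $v=W_i(x\cdot\nu_0-\sigma t)$. Thus the supremum in (ii) is small whenever $\e$ and $|\sigma\nabla\tau^\e(x)-\nu(x)|$ are small. This proves (ii).
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{examples}]
(i) The inequality follows from \eqref{energy}. A shortest segment with the stated property, run at speed $c_2$, is a flight, and so equality holds. Conversely, suppose that equality holds, and put $t=\dist(x,K_2)/c_2$. As $h\downarrow0$, almost optimal paths have a weak $H^1$ limit $\gamma$ that joins $K_2$ to $x$ in time $t$. By Fatou's lemma, $\gamma$ satisfies \eqref{energy} with $G=S$. By the Cauchy-Schwarz inequality, $\gamma$ is a shortest segment run at speed $c_2$, and $s\le S(\gamma(s))$ for all $s$.

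(ii) Put $t=(\varrho-1)/c_1$ and $m=\sqrt{(c_2^2-c_1^2)\varrho}$. Note that $\int_0^t(1+c_1s)^{-2}ds=t/\varrho$. Consider the path with radius $1+c_1s$ and angular velocity $\pm m(1+c_1s)^{-2}$. It lies on the graph of $S$, its speed is decreasing, and
\[
\int_0^t|\dot\gamma|^2\,ds=c_1^2t+m^2t/\varrho=c_2^2t .
\]
Hence it is a flight. It ends at the angle $\pm mt/\varrho=\pm\vartheta_*(\varrho)$. Continuing radially at speed $c_2$, we get $T_2<S$ at all points with this angle and a larger radius. This proves the first assertion for $\vartheta\ne0$. For $\vartheta=0$ we use the radial flight alone.

Now let $\sigma_2\le0$ and $\vartheta_*(\varrho)<|\vartheta|\le\pi$. Then $\varrho$ and $c_2t$ are bounded in terms of $c_2/c_1$. Suppose that $T_2$ is finite at this point. A flight then reaches it by time $t$, and we prolong this flight by a rest until time $t$. With $I=\{s:|\gamma(s)|<1+c_1s\}$, we have
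\[
\int_0^t\big(|\dot\gamma|^2+c_2^2a_2\mathbf 1_I\big)\,ds\le c_2^2t .
\]
The length traveled during $I$ is thus at most $c_2t/\sqrt{a_2}$. For large $a_2$ it follows that $|\gamma|\ge1/2$, and also that $c_2^2a_2\ge4m^2$. Let $\omega$ be the angular velocity of $\gamma$. Since $|\gamma|^2\omega^2\ge2m|\omega|-m^2/|\gamma|^2$, we obtain
\[
|\gamma|^2\omega^2+c_2^2a_2\mathbf 1_I\ge2m|\omega|-\frac{m^2}{(1+c_1s)^2}.
\]
The radial part of $\int_0^t|\dot\gamma|^2ds$ is at least $c_1^2t$. Therefore
\[
c_1^2t+2m|\vartheta|-(c_2^2-c_1^2)t\le c_2^2t.
\]
This says that $|\vartheta|\le\vartheta_*(\varrho)$, a contradiction.
\end{proof}

\end{document}
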